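# TWO TRANSPLANTATIONS FOR THE MACROSCOPIC SPECTRUM OF TORI

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the balls of large radius in the universal cover of a Riemannian torus. A theorem of C. Vernicos says that their Dirichlet and Neumann eigenvalues, once rescaled, converge to those of a Euclidean Laplacian on the unit ball of the stable norm. We prove it by comparing Rayleigh quotients directly. Test functions are carried one way by the harmonic coordinates and the other way by a convolution. We also obtain his spectral characterisation of flat tori from an inclusion between two convex bodies.

*Key-words:* Spectrum of the Laplacian, tori, homogenisation, stable norm, min-max principle.
*Classification:* 58J50, 35B27, 53C24.

## 1. Introduction and claims

A smooth Riemannian metric $g$ on the torus $\mathbb T^n$ lifts to a periodic metric on $\mathbb R^n$. Fix a centre and let $B_g(\rho)$ be the ball of radius $\rho$. Shrunk by the factor $\rho$, this ball approaches a convex body $K$, the unit ball of the stable norm (P. Pansu [Pan82], D. Burago [Bur92]). The volume of $B_g(\rho)$ is asymptotically at least that of a Euclidean ball of the same radius, with equality only for flat tori (D. Burago and S. Ivanov [BI95]).

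The spectrum of these balls was described by C. Vernicos [Ver04]. It involves, besides $K$, a second average of the metric, the Albanese metric, whose definition is recalled in section 2.3.

**Theorem 1 (Vernicos).** *Let $\lambda_i(B_g(\rho))$, $i\ge1$, be the Dirichlet (resp. Neumann) eigenvalues of $B_g(\rho)$, counted with multiplicity. Let $\Delta_\infty$ be the Laplacian of the Albanese metric, a Euclidean metric on $\mathbb R^n$, and let $\lambda_i^\infty$ be its Dirichlet (resp. Neumann) eigenvalues on $K$. Then for every $i$*
$$\lim_{\rho\to\infty}\rho^2\lambda_i\bigl(B_g(\rho)\bigr)=\lambda_i^\infty .$$

The proof in [Ver04], adapted to the Dirichlet problem on nilmanifolds in [Ver05], has three stages: measured Gromov–Hausdorff convergence of the balls, the theory of K. Kuwae and T. Shioya [KS03] of spectral structures on varying Hilbert spaces, and compact convergence of the resolvents. The Dirichlet case can also be deduced, by domain monotonicity, from the homogenisation of eigenvalues on a fixed domain (S. Kesavan [Kes79], see also [JKO94]). That shortcut leaves the analysis inside the quoted theorem. It also misses the Neumann case, where closeness of domains does not imply closeness of spectra (see [AK09]).

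Our proof treats both problems together, by the min-max principle. It uses no homogenisation theorem and no resolvent, and no subsequence is extracted. Its main point is that *convolution turns the oscillating energy into an upper bound for the Albanese energy*, up to an error $O(1/\rho)$. This comes from expanding a square. One must also check that little mass is lost near the boundary, which we do by sliding points along geodesics towards the centre. Section 2 sets the stage, section 3 contains the estimates, and section 4 concludes.

The boundary estimate also settles a point left open in §4.2 of the arXiv version of [Ver04]. There, functions on the rescaled balls are treated as bounded in $H^1$ of the union of these balls. For the Neumann problem this calls for an extension argument, which we do not need.

The rigidity statement of [Ver04] is proved in section 5, without $\Gamma$-convergence or Bessel functions.

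**Theorem 2 (Vernicos).** *Let $\lambda_{e,n}$ be the first Dirichlet eigenvalue of the Euclidean unit ball. For the Dirichlet problem one has $\lambda_1^\infty\le\lambda_{e,n}$, with equality if and only if $g$ is flat.*

Section 6 derives his inequality for the asymptotic volume from the same argument.

The ingredients have a history, and our contribution is to assemble them into a short direct proof. Harmonic correctors, and lower bounds on the energy by duality with divergence-free fields, are classical in homogenisation [BLP78, JKO94]. The energies of a solution and of its mollification are compared, in a much harder setting, by S. Armstrong and T. Kuusi [AK24]. Comparing two spectra through a pair of maps, one of them a smoothing, is the scheme used for graphs in [BIK14]. Lemma 4 adapts the averaging over curves of Yu. Reshetnyak [Res80] and O. Martio [Mar88] for John domains, a class known to contain geodesic balls (see [HK00, §9]). No result of these works is assumed below.

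## 2. Stable norm and homogenisation

We write $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ and put the centre of the balls at $0$. Unless $g$ is indicated, lengths, gradients, volumes and Sobolev norms are the standard Euclidean ones. Fix $L\ge1$ such that $L^{-1}|w|\le |w|_g\le L|w|$ for all tangent vectors $w$. The letter $C$ denotes constants depending only on $g$.

### 2.1 The stable norm

Let $d$ be the lifted distance and $f(x)=d(0,x)$. Replacing $x$ by a nearby lattice point shows that $|d(x,x+y)-f(y)|\le C$. Hence
$$f(x+y)\le f(x)+f(y)+C,\qquad |f(-x)-f(x)|\le C .$$
By Fekete's subadditive lemma, and because $f$ is Lipschitz, the limit $\|x\|_\infty=\lim_{\rho\to\infty}f(\rho x)/\rho$ exists. It is positively homogeneous, even, subadditive, and lies between $|x|/L$ and $L|x|$. This is the *stable norm*, and $K$ denotes its open unit ball. For $k\in\mathbb Z^n$ and $j\in\mathbb N$ we have $f(jk)\le jf(k)$, so
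$$\|k\|_\infty\le d(0,k).\tag{1}$$

The metric with coefficients $g_{jk}(\rho x)$ has distance $d_\rho(x,y)=d(\rho x,\rho y)/\rho$ and the same constant $L$. Put $\Omega_\rho=\rho^{-1}B_g(\rho)$. One may take either the open ball or the interior of the closed ball, as we only use that $\Omega_\rho$ is open and
$$\{d_\rho(0,\cdot)<1\}\subset\Omega_\rho\subset\{d_\rho(0,\cdot)\le1\}.$$
The functions $d_\rho(0,\cdot)$ are $L$-Lipschitz, so they converge to $\|\cdot\|_\infty$ uniformly on $\{|x|\le L\}$, a set containing $K$ and every $\Omega_\rho$. Thus for each $s\in(0,1)$
$$(1-s)K\subset\Omega_\rho\subset(1+s)K\qquad\text{for all large }\rho.\tag{2}$$

### 2.2 Mean values

Let $\overline p$ denote the mean of a periodic function $p$ over $Q=[0,1]^n$.

**Lemma 3.** *If $p$ is continuous and periodic and $f\in L^1(\mathbb R^n)$, then*
$$\Bigl|\int p(\rho x)f(x)\,dx-\overline p\int f\Bigr|\le\sup|p|\cdot\sup_{y\in Q}\|f(\cdot+y/\rho)-f\|_{L^1}.$$

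**Proof.** For every $x$ we have $\overline p=\int_Qp(\rho x-y)\,dy$. Hence $\overline p\int f=\int_Q\int p(\rho x)f(x+y/\rho)\,dx\,dy$. ∎

The last supremum tends to $0$ as $\rho\to\infty$. It is at most $\sqrt n\,\|\nabla f\|_{L^1}/\rho$ if $f\in W^{1,1}(\mathbb R^n)$.

### 2.3 The Albanese metric

Set $m=\sqrt{\det g}/\mathrm{Vol}_g(\mathbb T^n)$, so that $\overline m=1$, and let $a$ be the symmetric matrix $(m\,g^{jk})$. By Hodge's theorem the class of $dx_j$ contains a harmonic form. In other words there is a harmonic function $h_j$ on $\mathbb R^n$ such that $h_j-x_j$ is smooth and periodic. Write $h=(h_1,\dots,h_n)$ and, for $\xi\in\mathbb R^n$,
$$h_\xi=\xi\cdot h,\qquad X_\xi=a\nabla h_\xi .$$
The field $X_\xi$ is periodic and linear in $\xi$, and harmonicity means $\operatorname{div}X_\xi=0$. So $\overline{X_\xi\cdot\nabla w}=0$ for every periodic Lipschitz function $w$, and
$$q(\xi,\zeta):=\overline{a\nabla h_\xi\cdot\nabla h_\zeta}=\overline{X_\xi}\cdot\zeta .\tag{3}$$
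The form $q=(q^{jk})$ is symmetric, and it is positive definite because $\overline{\nabla h_\xi}=\xi$. We abbreviate $q(\xi)=q(\xi,\xi)$. The *Albanese metric* is given by the inverse matrix, and $\Delta_\infty=-\sum q^{jk}\partial_j\partial_k$.

### 2.4 What has to be compared?

Let $V$ stand for $H^1_0$ in the Dirichlet problem and for $H^1$ in the Neumann problem. Put
$$E_\rho(u)=\int_{\Omega_\rho}a(\rho x)\nabla u\cdot\nabla u\,dx,\qquad M_\rho(u)=\int_{\Omega_\rho}m(\rho x)\,u^2\,dx .$$
After the change of scale, the min-max principle reads
$$\lambda_i^\rho:=\rho^2\lambda_i\bigl(B_g(\rho)\bigr)=\min_{\substack{W\subset V(\Omega_\rho)\\ \dim W=i}}\ \max_{u\in W\setminus\{0\}}\frac{E_\rho(u)}{M_\rho(u)}.$$
(The spectrum is indeed discrete, see the remark after Lemma 4.) Likewise, the eigenvalues $\lambda_i^\infty(U)$ of $\Delta_\infty$ on a bounded convex open set $U$ are the min-max values of $\int_Uq(\nabla v)\big/\int_Uv^2$ on $V(U)$. By scaling, $\lambda_i^\infty(tK)=t^{-2}\lambda_i^\infty$.

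## 3. Transplantation of test functions

If $u\in H^1(\Omega_\rho)$, both $u$ and $\nabla u$ are extended by zero to $\mathbb R^n$, as $L^2$ functions.

### 3.1 Small sets carry little mass

**Lemma 4.** *For all $\rho>0$, all $u\in H^1(\Omega_\rho)$ and all measurable $A\subset\Omega_\rho$,*
$$\|u\|_{L^2(A)}\le C\,|A|^{1/(n+2)}\,\|u\|_{H^1(\Omega_\rho)} .$$

**Proof.** We may assume $0<|A|\le1$. We may also assume that $u$ is smooth in $\Omega_\rho$, since such functions are dense in $H^1$ of any open set (Meyers–Serrin).

Given $x\in\Omega_\rho$, let $\gamma:[0,1]\to\mathbb R^n$ be a minimising $d_\rho$-geodesic from $x$ to $0$, with constant speed. Then $|\gamma'|\le L$ and $d_\rho(0,\gamma(t))\le1-t$. For $z$ in $D=\{|z|<1/L\}$ and $0<t\le1$,
$$d_\rho\bigl(0,\gamma(t)+tz\bigr)\le1-t+Lt|z|<1 .$$
So the path $t\mapsto\gamma(t)+tz$ starts at $x$, stays in $\Omega_\rho$, and has speed at most $2L$. Hence, for $0<\tau\le1$,
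$$|u(x)|\le|u(\gamma(\tau)+\tau z)|+2L\int_0^\tau|\nabla u|(\gamma(t)+tz)\,dt .$$
Average over $z\in D$. In the first term use the Cauchy–Schwarz inequality. In the second write $\gamma(t)+tz=x+tw$; for fixed $t$ the new variable $w$ is a translate of $z$, and $|w|\le2L$. This gives
$$|u(x)|\le C\tau^{-n/2}\|u\|_{L^2}+C\int_0^\tau\!\!\int_{|w|\le2L}|\nabla u|(x+tw)\,dw\,dt .$$
The geodesic no longer appears. Taking the $L^2$ norm in $x\in A$, we get by Minkowski's inequality
$$\|u\|_{L^2(A)}\le C\tau^{-n/2}|A|^{1/2}\|u\|_{L^2}+C\tau\|\nabla u\|_{L^2}.$$
Choose $\tau=|A|^{1/(n+2)}$. ∎

**Remark.** By the lemma, the inclusion $H^1(\Omega_\rho)\subset L^2(\Omega_\rho)$ is a norm limit of maps $u\mapsto\theta u$ with cut-offs $\theta\in C_c^\infty(\Omega_\rho)$. These maps are compact by Rellich's theorem. So both spectra are discrete, however irregular the boundary of the ball may be.

### 3.2 From the stable ball to the metric ball

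Let $h^\rho(x)=h(\rho x)/\rho$. Since $h-\mathrm{id}$ is bounded, $h^\rho\to\mathrm{id}$ uniformly on $\mathbb R^n$.

**Lemma 5.** *For $\varphi\in C^\infty(\mathbb R^n)$ we have, as $\rho\to\infty$,*
$$E_\rho(\varphi\circ h^\rho)\to\int_Kq(\nabla\varphi),\qquad M_\rho(\varphi\circ h^\rho)\to\int_K\varphi^2 .$$
*If $\varphi\in C_c^\infty(K)$, then $\varphi\circ h^\rho\in C_c^\infty(\Omega_\rho)$ for large $\rho$.*

**Proof.** By the chain rule,
$$E_\rho(\varphi\circ h^\rho)=\sum_{j,k}\int(a\nabla h_j\cdot\nabla h_k)(\rho x)\,\Bigl[\mathbf 1_{\Omega_\rho}\,(\partial_j\varphi\,\partial_k\varphi)\circ h^\rho\Bigr](x)\,dx .$$
By (2) the bracket converges in $L^1$ to $\mathbf 1_K\,\partial_j\varphi\,\partial_k\varphi$. The other factor is bounded, so Lemma 3 and (3) give the first limit. The second follows in the same way from $\overline m=1$. The claim on supports follows from (2) and the uniform convergence of $h^\rho$. ∎

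### 3.3 From the metric ball to the stable ball

Fix $s\in(0,1/4)$ and a function $\eta\in C_c^\infty(sK)$ with $\eta\ge0$ and $\int\eta=1$. Constants written $C_s$ may depend on $g$, $s$ and $\eta$. Put
$$U=(1+2s)K\quad\text{(Dirichlet)},\qquad U=(1-2s)K\quad\text{(Neumann)}.$$

**Lemma 6.** *Let $\rho\ge1$ be so large that (2) holds. If $u\in V(\Omega_\rho)$ and $\|u\|_{H^1(\Omega_\rho)}\le1$, then $v=\eta*u$ belongs to $V(U)$, and*
$$\int_Uq(\nabla v)\le E_\rho(u)+\frac{C_s}\rho,\tag{4}$$
$$\int_Uv^2\ge M_\rho(u)-Cs^{1/(n+2)}-\frac{C_s}\rho .\tag{5}$$

**Proof.** The function $v$ is smooth, and $|v|+|\nabla v|\le C_s$ on $\mathbb R^n$ by the Cauchy–Schwarz inequality. It has compact support in $(1+2s)K$, so $v\in V(U)$ in both cases.

**Energy.** Let $e(y)=a(\rho y)\nabla u(y)\cdot\nabla u(y)$ and $\xi\in\mathbb R^n$. The square of $\nabla u(y)-(\nabla h_\xi)(\rho y)$ for the form $a(\rho y)$ is nonnegative, that is,
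$$e(y)\ge2X_\xi(\rho y)\cdot\nabla u(y)-(a\nabla h_\xi\cdot\nabla h_\xi)(\rho y).$$
Fix $x\in U$, multiply by $\eta(x-y)$ and integrate in $y$.

The function $u$ is of class $H^1$ near the support of $\eta(x-\cdot)$. Indeed, in the Dirichlet case $u\in H^1(\mathbb R^n)$, and in the Neumann case this support lies in $(1-s)K\subset\Omega_\rho$. We may therefore integrate by parts, and since $\operatorname{div}X_\xi=0$ we obtain
$$(\eta*e)(x)\ge2\int X_\xi(\rho y)\cdot(\nabla\eta)(x-y)\,u(y)\,dy-\int(a\nabla h_\xi\cdot\nabla h_\xi)(\rho y)\,\eta(x-y)\,dy .$$
The functions $(\nabla\eta)(x-\cdot)\,u$ and $\eta(x-\cdot)$ have $W^{1,1}$ norms at most $C_s$, and their integrals are $\nabla v(x)$ and $1$. By Lemma 3 and (3),
$$(\eta*e)(x)\ge2q\bigl(\xi,\nabla v(x)\bigr)-q(\xi)-\frac{C_s}\rho\bigl(|\xi|+|\xi|^2\bigr).$$
The choice $\xi=\nabla v(x)$ gives the pointwise bound
$$q\bigl(\nabla v(x)\bigr)\le(\eta*e)(x)+\frac{C_s}\rho .$$
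Integrating over $U$ proves (4), because $e\ge0$ and $\int\eta*e=E_\rho(u)$.

**Mass.** Let $K'=(1-2s)K\subset U$ and $w=\mathbf 1_{K'}v$. For $x\in K'$ and $z\in sK$, the segment from $x$ to $x-z$ lies in $(1-s)K\subset\Omega_\rho$. Hence
$$\|u-u(\cdot-z)\|_{L^2(K')}\le|z|\,\|\nabla u\|_{L^2}\le Ls,$$
and averaging against $\eta(z)$ gives $\|u-v\|_{L^2(K')}\le Ls$. The remaining set $\Omega_\rho\setminus K'$ has measure at most $Cs$ by (2). So Lemma 4 yields $\|u-w\|_{L^2(\mathbb R^n)}\le Cs^{1/(n+2)}$. As $u$ and $w$ have $L^2$ norm at most $1$,
$$M_\rho(u)\le\int m(\rho x)\,w^2\,dx+Cs^{1/(n+2)} .$$
Now $v^2$ and its gradient are bounded by $C_s$, and the convex set $K'$ differs from $K'-z$ by a set of measure at most $C|z|$. Thus $\|w^2(\cdot+z)-w^2\|_{L^1}\le C_s|z|$. By Lemma 3 the last integral is at most $\int_{K'}v^2+C_s/\rho$, which proves (5). ∎

## 4. Proof of Theorem 1

**First step: the upper bound.** Let $\varepsilon>0$. The space $C_c^\infty(K)$ is dense in $H_0^1(K)$, and since $K$ is convex, restrictions of functions in $C^\infty(\mathbb R^n)$ are dense in $H^1(K)$. Approximating the first $i$ eigenfunctions of $\Delta_\infty$, we find an $i$-dimensional space $W$ of such smooth functions with
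$$\int_Kq(\nabla\varphi)<(\lambda_i^\infty+\varepsilon)\int_K\varphi^2\qquad\text{for all }\varphi\in W\setminus\{0\}.$$
As $W$ has finite dimension, the quadratic forms of Lemma 5 converge uniformly on its unit sphere. So for large $\rho$ the functions $\varphi\circ h^\rho$ form an $i$-dimensional subspace of $V(\Omega_\rho)$ on which $E_\rho\le(\lambda_i^\infty+\varepsilon)M_\rho$. Therefore
$$\limsup_{\rho\to\infty}\lambda_i^\rho\le\lambda_i^\infty .$$

**Second step: the lower bound.** Let $W_\rho\subset V(\Omega_\rho)$ be spanned by the first $i$ eigenfunctions, and let $u\in W_\rho$ satisfy $M_\rho(u)=1$. For large $\rho$ the first step gives $E_\rho(u)\le\lambda_i^\rho\le\lambda_i^\infty+1$. Hence $\|u\|_{H^1(\Omega_\rho)}^2\le N$, where $N$ depends only on $g$ and $i$. Lemma 6, applied to $u/\sqrt N$, shows that $v=\eta*u$ satisfies
$$\int_Uq(\nabla v)\le\lambda_i^\rho+\frac{NC_s}\rho,\qquad\int_Uv^2\ge1-NCs^{1/(n+2)}-\frac{NC_s}\rho .$$
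Take $s$ small and then $\rho$ large, so that the last quantity is positive. Then $u\mapsto v$ maps $W_\rho$ injectively into $V(U)$, and the min-max principle on $U$ gives
$$\frac{\lambda_i^\infty}{(1+2s)^2}\le\lambda_i^\infty(U)\le\frac{\lambda_i^\rho+NC_s/\rho}{1-NCs^{1/(n+2)}-NC_s/\rho}.$$
Letting $\rho\to\infty$ and then $s\to0$, we get $\lambda_i^\infty\le\liminf_{\rho\to\infty}\lambda_i^\rho$. ∎

## 5. Proof of Theorem 2

Let $B_{\rm Al}$ be the open unit ball of the Albanese metric. The next statement is in [Ver04]; see also [BK03] on harmonic forms of constant length. We prove it directly from (1), using McShane's formula for Lipschitz extensions.

**Proposition 7.** *We have $B_{\rm Al}\subset K$. If $B_{\rm Al}=K$, then $g$ is flat.*

**Proof.** The support function of $B_{\rm Al}$ is $\sqrt q$. For the inclusion we must therefore show that $q(\xi)\le1$ whenever $\sup_{x\in K}\xi\cdot x=1$. For such a $\xi$ set
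$$b(x)=\inf_{k\in\mathbb Z^n}\bigl(\xi\cdot k+d(k,x)\bigr).$$
By (1), $\xi\cdot k\ge-d(0,k)$, so $b(x)\ge-d(0,x)$ is finite. The function $b$ is $1$-Lipschitz for $d$, so $|db|_g\le1$ almost everywhere. Moreover $b(x+k)=b(x)+\xi\cdot k$ for $k\in\mathbb Z^n$, so $w=b-h_\xi$ is periodic. Since $\overline{X_\xi\cdot\nabla w}=0$,
$$1\ge\overline{m\,|db|_g^2}=q(\xi)+\overline{m\,|dw|_g^2}\ge q(\xi).\tag{6}$$

If $B_{\rm Al}=K$, equality holds throughout (6) for every such $\xi$. Then $dw=0$ and $|dh_\xi|_g=1$ almost everywhere, hence everywhere. By homogeneity and polarisation, $\langle dh_j,dh_k\rangle_g=q^{jk}$ at every point. So $h$ is a local isometry from $g$ to the Albanese metric, and $g$ is flat. ∎

**Proof of Theorem 2.** For the Albanese metric, $B_{\rm Al}$ is a Euclidean unit ball. Monotonicity of Dirichlet eigenvalues gives
$$\lambda_1^\infty=\lambda_1^\infty(K)\le\lambda_1^\infty(B_{\rm Al})=\lambda_{e,n}.$$
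Suppose equality holds. The first eigenfunction of $B_{\rm Al}$, extended by zero, then minimises the Rayleigh quotient on $K$. It is thus an eigenfunction of $\Delta_\infty$ on $K$, hence real analytic, and it cannot vanish on a nonempty open subset of $K$. So $K\subset\overline{B_{\rm Al}}$, which forces $K=B_{\rm Al}$, and $g$ is flat by Proposition 7.

Conversely, the universal cover of a flat torus is a Euclidean space, and then $\rho^2\lambda_1(B_g(\rho))=\lambda_{e,n}$ for every $\rho$. ∎

## 6. Related topics

Proposition 7 also gives the volume inequalities of [Ver04], without the Faber–Krahn inequality. Let $\omega_n$ be the volume of the Euclidean unit ball and $\mathrm{Vol}_{\rm Al}(\mathbb T^n)=(\det q)^{-1/2}$ the volume of the Albanese torus.

**Corollary 8.** *The asymptotic volume satisfies*
$$\mathrm{Asvol}(g):=\lim_{\rho\to\infty}\frac{\mathrm{Vol}_g(B_g(\rho))}{\rho^n}\ge\frac{\mathrm{Vol}_g(\mathbb T^n)}{\mathrm{Vol}_{\rm Al}(\mathbb T^n)}\,\omega_n ,$$
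*and $\mathrm{Asvol}(g)\ge\pi$ if $n=2$. Equality in either inequality implies that $g$ is flat.*

**Proof.** The quotient in the limit equals $\mathrm{Vol}_g(\mathbb T^n)M_\rho(1)$, which tends to $\mathrm{Vol}_g(\mathbb T^n)|K|$ by Lemma 5. By Proposition 7, $|K|\ge|B_{\rm Al}|=\omega_n\sqrt{\det q}$, and equality forces $K=B_{\rm Al}$, hence flatness.

For $n=2$ it remains to recall a classical inequality (see [Laf74]). If $\xi,\zeta$ are $q$-orthonormal, Stokes' theorem and the Cauchy–Schwarz inequality give
$$\mathrm{Vol}_{\rm Al}(\mathbb T^2)=|\det(\xi,\zeta)|=\Bigl|\int_{\mathbb T^2}dh_\xi\wedge dh_\zeta\Bigr|\le\mathrm{Vol}_g(\mathbb T^2).\qquad∎$$

## References

[AK09] J. M. Arrieta and D. Krejčiřík. Geometric versus spectral convergence for the Neumann Laplacian under exterior perturbations of the domain. arXiv:0901.4726, 2009.

[AK24] S. Armstrong and T. Kuusi. Renormalization group and elliptic homogenization in high contrast. arXiv:2405.10732, 2024.

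[BI95] D. Burago and S. Ivanov. On asymptotic volume of tori. *GAFA*, 5(5):800–808, 1995.

[BIK14] D. Burago, S. Ivanov and Y. Kurylev. A graph discretization of the Laplace–Beltrami operator. *J. Spectr. Theory*, 4:675–714, 2014.

[BK03] V. Bangert and M. Katz. An optimal Loewner-type systolic inequality and harmonic one-forms of constant norm. arXiv:math/0304494, 2003.

[BLP78] A. Bensoussan, J.-L. Lions and G. Papanicolaou. *Asymptotic Analysis for Periodic Structures*. North-Holland, 1978.

[Bur92] D. Burago. Periodic metrics. *Advances in Soviet Mathematics*, 9:205–210, 1992.

[HK00] P. Hajłasz and P. Koskela. Sobolev met Poincaré. *Mem. Amer. Math. Soc.*, 145(688), 2000.

[JKO94] V. V. Jikov, S. M. Kozlov and O. A. Oleinik. *Homogenization of Differential Operators and Integral Functionals*. Springer, 1994.

[Kes79] S. Kesavan. Homogenization of elliptic eigenvalue problems, parts 1 and 2. *Appl. Math. Optim.*, 5:153–167 and 197–216, 1979.

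[KS03] K. Kuwae and T. Shioya. Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry. *Comm. Anal. Geom.*, 11:599–673, 2003.

[Laf74] J. Lafontaine. Sur le volume de la variété de Jacobi d'une variété riemannienne. *C. R. Acad. Sci. Paris*, 278:1519–1522, 1974.

[Mar88] O. Martio. John domains, bilipschitz balls and Poincaré inequality. *Rev. Roumaine Math. Pures Appl.*, 33:107–112, 1988.

[Pan82] P. Pansu. *Géométrie du groupe de Heisenberg*. Thèse de 3ème cycle, Université Paris VII, 1982.

[Res80] Yu. G. Reshetnyak. Integral representations of differentiable functions in domains with nonsmooth boundary. *Siberian Math. J.*, 21:833–839, 1980.

[Ver04] C. Vernicos. The macroscopic sound of tori. *Pacific J. Math.*, 213(1):121–156, 2004. Preprint version: The macroscopical sound of tori, arXiv:math/0202300.

[Ver05] C. Vernicos. The macroscopic spectrum of nilmanifolds with an emphasis on the Heisenberg groups. *Comment. Math. Helv.*, 80(2):293–315, 2005.
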